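# Degenerating mixed Hodge structures of bounded height and their non-abelian Hodge loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, on a family of curves, integral variations of mixed Hodge structure of bounded height have finitely many monodromies, provided that their graded local systems form a bounded set. This gives the analogue of Kato's finiteness conjecture over complex function fields, uniformly in the curve, for every classifying space whose pure part is classical. It also gives a mixed version of Simpson's conjecture on the algebraicity of non-abelian Hodge loci, when the graded quotients come from the total space of the family.

## §0. Introduction

**0.1.** We begin with two finiteness theorems for pure variations.

(1) On a fixed variety, only finitely many rational local systems of given rank underlie a polarized integral variation of Hodge structure (Deligne [D]).

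(2) In a fixed variation, the Hodge classes of bounded norm are parametrized by an algebraic variety (Cattani–Deligne–Kaplan [CDK]).

Simpson ([Si], §12) conjectured a non-abelian form of (2). If a variety moves in a family, the locus where an integral local system underlies a variation of Hodge structure should be algebraic. Engel and Tayou [ET] proved this for $\mathbf Q$-anisotropic monodromy.

**0.2.** The mixed version of (2) is known ([BP], [BPS]; see also [KNU3], [BBKT]). The mixed version of (1) is false, since an extension can be replaced by its multiples.

Kato ([K1], [K2]) defined a height $h=\sum_{d\ge0}h_d$ for mixed motives and for variations of mixed Hodge structure on curves. Here $h_d$ measures the extensions between weights which differ by $d$. He conjectured that semistable mixed motives over a number field, of given type, given degrees of polarizations and bounded height, are finite in number ([K1], 5.2).

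Over $\mathbf C$ the objects have continuous moduli, so the corresponding statement is the finiteness of their topological types.

**0.3.** Let $D$ be a classifying space of mixed Hodge structures as in [KNU2]. We prove the following.

**(A)** (Theorem 3.1.2.) *The mixed case of this finiteness reduces to the pure case: if the graded local systems form a bounded set and the heights are bounded, there are finitely many topological types.*

**(B)** (Theorem 4.1.1.) *Assume that $D(\operatorname{gr}^W)$ is classical. Then the variations with unipotent local monodromies and bounded height, on all curves of a given genus, have finitely many topological types. For arbitrary $D$, the same holds for the variations whose pure period maps land in a given period image.*

**(C)** (Theorem 4.2.2.) *Consider a smooth family of varieties of any dimension, and a filtered integral local system on one fiber with unipotent local monodromies. Assume that its simple factors occur in a pure variation on the total space. Then the locus where it underlies an admissible variation of mixed Hodge structure of given type is algebraic.*

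In (B), the curve, the degenerate points and the graded quotients all vary. There is no condition on the extensions, so $D$ itself is usually not classical. The hypothesis on the simple factors in (C) is automatic for unipotent local systems.

**0.4.** We do not prove that a bound on the height makes the *pure* variations of an arbitrary non-classical type a bounded set. By (A), this is the only missing point for general $D$. We prove nothing over number fields.

**0.5.** The monodromy of a variation is a morphism of mixed Hodge structures $\rho:A\to\operatorname{End}(H_x)$, where $A$ is a truncated group ring. We show that the height controls $\operatorname{gr}^W\rho$. The canonical splittings of $A$ and $H_x$ recover $\rho$ from $\operatorname{gr}^W\rho$. By the mixed $\mathrm{SL}(2)$-orbit theorem, the splitting of $A$ stays bounded when the curve and the pure variation degenerate.

Several ideas are borrowed.

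- The description of variations by Hodge representations is due to Hain–Zucker [HZ] and Hain [H].
- We build the universal variation by successive universal extensions, as in [AIK].
- The use of integral traces comes from [D].
- Brosnan and Pearlstein [BP] combined the boundedness of the canonical splitting with integrality to study zero loci of normal functions.

**0.6.** Heights are reviewed in §1, and the universal variation is studied in §2. We prove (A) in §3, and (B) and (C) in §4.

### Notation

We fix $\Phi_0=(H_0,W,(\langle\ ,\ \rangle_w)_w,(h^{p,q}))$. We use the notation $D$, $\check D$, $D(\operatorname{gr}^W)$, $G_{\mathbf Z}$, $G_{\mathbf R,u}$, $G_{\mathbf Z}(\operatorname{gr}^W)$ and $\operatorname{spl}(W)$ of [KNU2]. Put $r=\operatorname{rank}H_0$.

By [KNU2], 1.2.5, a real mixed Hodge structure is equivalent to a triple: its graded Hodge structure, its canonical splitting $\operatorname{spl}_W$, and a real endomorphism $\delta$ of $\operatorname{gr}^W$ whose Hodge components have type $(p,q)$ with $p,q<0$. This description is compatible with morphisms and tensor products. On a tensor product, $\delta$ acts as a derivation.

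The circle $U(1)$ acts on Hodge structures by $z^{p-q}$.

A *variation of type $\Phi_0$* on a smooth variety is an admissible variation of mixed Hodge structure over $\mathbf Z$, with polarized graded quotients and unipotent local monodromies, whose fibers are isomorphic to points of $D$.

For a semisimple $\mathbf Q$-local system $V$, we denote by $\langle V\rangle$ the class of direct summands of the local systems $V^{\oplus m}$.

## §1. Heights

### §1.1. The primitive components of local monodromy

**1.1.1.** Let $(V,W)$ be a filtered $\mathbf Q$-vector space and $N$ a nilpotent endomorphism of it. Assume that the relative monodromy filtration $M$ exists.

On $\operatorname{gr}^MV$, the filtration $W$ has a unique splitting, compatible with the grading, for which
$$N=N_0+\sum_{d\ge2}N_{-d},\qquad [N_0^+,N_{-d}]=0 .$$
Here $N_{-d}$ has $W$-degree $-d$. The operator $N_0^+$ completes $N_0$ and the difference of the two gradings to an $\mathfrak{sl}(2)$-triple. This is a theorem of Deligne ([Sw]; [K1], §1).

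We regard $N_{-d}$ as an endomorphism of $\operatorname{gr}^M\operatorname{gr}^WV$. If $V$ is the limit of an admissible variation, then $N_{-d}$ has type $(-1,-1)$, by uniqueness.

**Lemma 1.1.2.** (i) *Let $f:V\to V'$ be a map between two such objects which commutes with $N$ and shifts $W$ by $m$. Then $f$ shifts $M$ by $m$, and $\operatorname{gr}^M\operatorname{gr}^Wf$ commutes with every $N_{-d}$.*

(ii) *Let $(V,W)$ have only the weights $0$ and $-d$, with $d\ge2$, and let $N$ be any nilpotent endomorphism of it. Put $P=\operatorname{Hom}(\operatorname{gr}_0^W,\operatorname{gr}^W_{-d})$, and let $c\in P/[N_0,P]$ be the class of $N$. If $c$ comes from $M_{-2}P$, then $M$ exists, and $N_{-d}$ represents the image of $c$ in $\operatorname{gr}^M_{-2}(P/[N_0,P])$.*

*Proof.* (i) The first assertion is the standard inclusion $W_m\cap\operatorname{Ker}N\subset M_m$ ([SZ], [Ka]), applied to $\operatorname{Hom}(V,V')$.

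Write $\operatorname{gr}^Mf=\sum_{k\ge0}f_k$, where $f_k$ has $W$-degree $m-k$ and hence $\mathfrak{sl}(2)$-weight $k$. We have $N_0f_0=0$, so $f_0$ is $\mathfrak{sl}(2)$-invariant. If $f_1=\dots=f_{k-1}=0$, then
$$N_0f_k=-N_{-k}f_0\in\operatorname{Im}N_0\cap\operatorname{Ker}N_0^+=0 .$$
As $N_0$ is injective in positive weight, $f_k=0$. By induction, $N_{-k}f_0=0$ for all $k$.

(ii) Split $W$ so that the off-diagonal part of $N$ lies in $M_{-2}P$. The direct sum of the two monodromy filtrations is then $M$, and $N_{-d}$ is the primitive component of the class of the off-diagonal part. ∎

### §1.2. Heights and topological types

**1.2.1.** Let $C$ be a connected smooth projective curve, $S\subset C$ a finite set, and $j:U=C\smallsetminus S\to C$ the inclusion. Let $H$ be a variation of type $\Phi_0$ on $U$. Put $P_{w,d}=\operatorname{Hom}(\operatorname{gr}^W_wH,\operatorname{gr}^W_{w-d}H)$, with the induced polarization.

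Following [K1], we put $h(H)=\sum_{d\ge0}h_d(H)$, with the following terms.

(0) $h_0(H)=\sum_{w,p}p\deg\operatorname{gr}_F^p\operatorname{gr}^W_wH$, where the degrees are taken on the canonical extensions. The contribution of each $w$ is a non-negative integer.

(1) The extension $W_w/W_{w-2}$ defines a Hodge class $\xi_w$ in $W_0H^1(U,P_{w,1})=H^1(C,j_*P_{w,1})$. This Hodge structure is polarized by the cup product ([Z]). Put $h_1(H)=\sum_w\|\xi_w\|^2$. This is the cohomological form of Beilinson's geometric height.

(2) For $d\ge2$ and $s\in S$, let $N_{s,d}$ be the operator $N_{-d}$ of 1.1.1 for the logarithm of the local monodromy at $s$. Let $N_{s,w,d}\in\operatorname{gr}^M_{-2}P_{w,d}$ be its components. Put
$$h_d(H)=\sum_{s,w}\bigl|\langle(\operatorname{ad}N_0)^{d-2}N_{s,w,d},\,N_{s,w,d}\rangle\bigr|^{1/d}.$$

We write $h_+=\sum_{d\ge1}h_d$.

**1.2.2.** A variation extends over the points where its local monodromy is trivial. Take $U$ as large as possible. The *topological type* of $H$ is the class of $(U,H_{\mathbf Z},W,(\langle\ ,\ \rangle_w)_w)$ up to orientation-preserving homeomorphisms and isomorphisms. It determines $h_+(H)$.

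**Lemma 1.2.3.** *There is $c>0$, depending only on $\Phi_0$, with the following property. The number of points at which the local monodromy of $\operatorname{gr}^WH$ is trivial, but that of $H$ is not, is at most $c\,h_2(H)$.*

*Proof.* At such a point $M=W$, and $N$ is a non-zero morphism of type $(-1,-1)$ of the limit mixed Hodge structure. By strictness, $N_{s,2}=\operatorname{gr}^W_{-2}N$ is non-zero. It is an integral Hodge class. Hence its squared norm is a positive rational number whose denominator is bounded in terms of $\Phi_0$. ∎

## §2. The universal variation

### §2.1. Construction

**2.1.1.** Let $Z$ be a connected smooth variety. Let $\pi:\mathcal X\to Z$ be the complement of a relative normal crossing divisor in a smooth projective family with connected fibers, and let $\sigma$ be a section.

Let $\mathbb V$ be a polarized $\mathbf Q$-variation of Hodge structure on $\mathcal X$ which has an integral structure. Only the classes $\langle\mathbb V|X_z\rangle$ will matter. So we tensor with a constant Hodge structure and assume that $\mathbb V$ has weight $0$.

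For $z\in Z$, put $x=\sigma(z)$ and $\Pi=\pi_1(X_z,x)$. Let $J\subset\mathbf Q[\Pi]$ be the annihilator of $\mathbb V_x$, and put
$$A_n=\mathbf Q[\Pi]/J^n,\qquad R=A_1 .$$
The algebra $R$ is semisimple. The image of $\mathbf Z[\Pi]$ in $R$ is a lattice and $\Pi$ is finitely generated, so the image of $\mathbf Z[\Pi]$ in $A_n$ is also a lattice.

By the theorem of the fixed part, $\mathcal E=\pi_*\operatorname{End}\mathbb V$ is a variation of Hodge structure on $Z$.

**Proposition 2.1.2.** *There are admissible variations $\mathcal A_n$ on $\mathcal X$ and morphisms $e_n:\mathbf Q\to\sigma^*\mathcal A_n$ such that, on each fiber, $(\mathcal A_n,e_n)$ is the left module $(A_n,1)$. We have $W_0A_n=A_n$ and $W_{-1}A_n=J/J^n$.*

*Proof.* Put $\mathcal A_1=\operatorname{Hom}_{\mathcal E}(\pi^*\sigma^*\mathbb V,\mathbb V)$. Its fiber at $x$ is $R$, by the double centralizer theorem.

Assume that $(\mathcal A_n,e_n)$ is given, and put
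$$\mathcal R=R^1\pi_*\operatorname{Hom}(\mathcal A_n,\mathbb V),\qquad \mathcal K=\operatorname{Hom}_{\mathcal E}(\pi^*\mathcal R,\mathbb V),\qquad\mathcal P=\operatorname{Hom}(\mathcal A_n,\mathcal K).$$
By [Sa], $\mathcal R$ is admissible of weights $\ge1$. So $\mathcal K$ has weights $\le-1$.

The fiber of $\mathcal R$ is $\operatorname{Ext}^1_\Pi(A_n,\mathbb V_x)=\operatorname{Hom}_R(J^n/J^{n+1},\mathbb V_x)$. Hence $\mathcal K_x=J^n/J^{n+1}$. The identity of $\mathcal R$ gives a morphism
$$\mathbf Q\to\operatorname{Hom}_{\mathcal E}(\mathcal R,\mathcal R)=R^1\pi_*\mathcal P .$$
On each fiber, it is the class of the extension $A_{n+1}$.

Evaluation at $e_n$ is an isomorphism $\pi_*\mathcal P\simeq\sigma^*\mathcal K$. Therefore the maps
$$\operatorname{Ext}^i_Z(\mathbf Q,\pi_*\mathcal P)\to\operatorname{Ext}^i_{\mathcal X}(\mathbf Q,\mathcal P)$$
of extension groups of mixed Hodge modules have left inverses, given by $\sigma^*$ and evaluation.

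By the case $i=2$ and the Leray spectral sequence, our class comes from an admissible extension $\mathcal A_{n+1}$ of $\mathcal A_n$ by $\mathcal K$. By the case $i=1$, we can modify this extension so that $e_n$ lifts to a morphism $e_{n+1}$. Any lift of $1$ to $A_{n+1}$ is a unit, so $(\mathcal A_{n+1},e_{n+1})$ has the required fibers. ∎

**Proposition 2.1.3.** *Let $H$ be an admissible variation on $X_z$ which is killed by $J^n$. Then the action $A_n\otimes H_x\to H_x$ is a morphism of mixed Hodge structures. In particular, the product of $A_n$ is one.*

*Conversely, every graded polarizable mixed Hodge structure $V$ with such an action comes from an admissible variation on $X_z$. Any $\Pi$-invariant polarizations of $\operatorname{gr}^WV$ polarize its graded quotients.*

*Proof.* Evaluation at $e_n$ is a bijective morphism $H^0(X_z,\operatorname{Hom}(\mathcal A_n,H))\to H_x$, hence an isomorphism. So $\mathcal A_n\otimes H_x\to H$ is a morphism.

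For the converse, take $\mathcal A_n\otimes_{A_n}V$, which is the cokernel of a morphism of admissible variations. A flat form which is a polarization at one point is one everywhere, by the theorem of the fixed part. ∎

**2.1.4.** Let $L,L'$ be polarizable pure variations on $X_z$ whose local systems belong to $\langle\mathbb V|X_z\rangle$. Put $P=\operatorname{Hom}(L,L')$. Since $R$ is semisimple, an extension of $L$ by $L'$ is classified by the action of $J$ on it:
$$H^1(X_z,P)=\operatorname{Hom}_{R\text{-}R}(J/J^2,P_x).\tag1$$

This is an isomorphism of mixed Hodge structures. For $(L,L')=(\mathcal A_1,\mathbb V)$, that is the definition of $\mathcal K$ with $n=1$. In general, $L$ and $L'$ are direct summands of the tensor products of $\mathcal A_1$ and $\mathbb V$, respectively, with constant Hodge structures.

**2.1.5.** From now on, fix $n\ge2$ not smaller than the number of weights of $\Phi_0$, and put $A=A_n$.

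Let $H$ be a variation of type $\Phi_0$ on $X_z$ with $\operatorname{gr}^WH_{\mathbf Q}\in\langle\mathbb V|X_z\rangle$. Then $J^n$ kills $H$. We denote its monodromy by $\rho:A\to\operatorname{End}(H_x)$, and put $\psi=\operatorname{gr}^W\rho$.

Let $s_A(z)$ and $s_H$ be the canonical splittings of $A$ and $H_x$. By 2.1.3,
$$\rho(a)=s_H\circ\psi\bigl(s_A(z)^{-1}a\bigr)\circ s_H^{-1}\qquad(a\in A_{\mathbf R}).\tag1$$

### §2.2. Generators in the case of curves

**2.2.1.** Assume that $X_z=U=C\smallsetminus S$ is a curve and that $\mathbb V|U$ has unipotent local monodromies.

For $s\in S$, choose a loop $\gamma_s\in\Pi$ around $s$, and put $N_s=\log\gamma_s\in A$. Complete the image of $N_s$ in $R$ to an $\mathfrak{sl}(2)$-triple in $R$. Its neutral element splits the monodromy filtration of every $R$-module $L_x$. We thus have an isomorphism
$$c_s:L_s:=\operatorname{gr}^ML_x\xrightarrow{\ \sim\ }L_x,$$
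functorial in $L$.

Since $\mathcal A_n$ is admissible, 1.1.1 applies to $(A,W,N_s)$. For $d\ge2$, put
$$\nu_{s,d}=(c_sN_{-d}c_s^{-1})(1)\in\operatorname{gr}^W_{-d}A .$$

Let $V$ be any filtered $A$-module on which $N_s$ has a relative monodromy filtration. Applying 1.1.2 (i) to the maps $A\to V$, $a\mapsto av$, we obtain:
$$\nu_{s,d}\ \text{ acts on }\operatorname{gr}^WV\text{ as }\ c_sN_{-d}c_s^{-1}.\tag1$$

**Proposition 2.2.2.** *The algebra $\operatorname{gr}^WA$ is generated by $R$, $\operatorname{gr}^W_{-1}A$, and the $\nu_{s,d}$.*

*Proof.* The product $J\otimes J\to J$ is strict for $W$. So it suffices to show that, for $d\ge2$, the $\nu_{s,d}$ generate the $R$-bimodule $\operatorname{gr}^W_{-d}(J/J^2)$.

Suppose not. Bimodules are semisimple, and $P_x=\operatorname{End}\mathbb V_x$ is a faithful one. Hence there is a bimodule map $\lambda:J/J^2\to P_x$ which kills $W_{-d-1}$, and which induces on $\operatorname{gr}^W_{-d}$ a non-zero map killing all $\nu_{s,d}$. By 2.1.4 (1), it corresponds to a class $c\in H^1(U,P)$ which lies in $W_d$ and not in $W_{d-1}$.

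The residue map
$$H^1(U,P)\to\bigoplus_{s}\operatorname{Coker}(\operatorname{ad}N_s:P_x\to P_x)(-1)$$
is a morphism of mixed Hodge structures, where the target carries the limit structures. Its kernel is $W_1$ ([Z], [SZ]). By strictness, there is $s$ at which the residue of $c$ has non-zero image in $\operatorname{gr}^W_d$.

Let $V$ be the extension of $\mathbb V_x$ by $\mathbb V_x$ with class $c$. Give weight $-d$ to the submodule and weight $0$ to the quotient. Then $V$ is a filtered $A$-module, because $\lambda$ kills $W_{-d-1}$.

By 1.1.2 (ii), $N_s$ has a relative monodromy filtration on $V$, and $N_{-d}\ne0$. But $\nu_{s,d}$ acts on $\operatorname{gr}^WV$ as $\lambda(\nu_{s,d})=0$. This contradicts 2.2.1 (1). ∎

## §3. Finiteness of monodromy

### §3.1. Statements

**3.1.1.** By a *family*, we mean the following data:

- a smooth variety $Z$ with finitely many components;
- the complement $\mathcal U$ of a finite étale divisor in a smooth projective family of connected curves over $Z$;
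- a polarizable integral variation of Hodge structure $\mathbb V$ on $\mathcal U$.

Consider a set of pairs $(U,L)$, where $U$ is a smooth curve and $L$ is a $\mathbf Q$-local system on it. We call the set *bounded* if there is one family such that, for each pair, there are $z\in Z$ and an open immersion $U_z\subset U$ with $L|U_z\in\langle\mathbb V|U_z\rangle$.

This is a condition on the local systems only. It does not restrict the Hodge structures which they carry.

**Theorem 3.1.2.** *Let $\Sigma$ be a set of variations of type $\Phi_0$ on curves. Extend each local system $\operatorname{gr}^WH_{\mathbf Q}$ $(H\in\Sigma)$ over the points where its local monodromy is trivial. Assume that these local systems form a bounded set, and that $h_+$ is bounded on $\Sigma$. Then $\Sigma$ has only finitely many topological types.*

**3.1.3.** Take a compactification of $Z$ with normal crossing boundary. A *cell* of $Z$ is a map
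$$\Omega=\{(z_j)\in\mathbf C^m\mid|\operatorname{Re}z_j|<1,\ \operatorname{Im}z_j>1\}\to(\Delta^*)^m\to Z .$$
Here the first arrow is $(e^{2\pi iz_j})_j$, and the second comes from a coordinate polydisc of the compactification. Finitely many cells cover $Z$. We use the following two theorems.

(F1) *Let $E$ be a polarized integral variation of Hodge structure on $Z$, and let $K>0$. Only finitely many flat integral sections of $E$ over $\Omega$ are, at some point of $\Omega$, Hodge classes of norm $\le K$.*

Indeed, by [CDK] the space of these Hodge classes is algebraic and finite over $Z$. Its pull-back to $\Omega$ is definable in $\mathbf R_{\mathrm{an,exp}}$, and so has finitely many connected components.

(F2) *For an admissible variation on $Z$ with unipotent local monodromies, the canonical splitting is bounded on $\Omega$ in a flat frame.*

This is a consequence of the $\mathrm{SL}(2)$-orbit theorem of [KNU1]. It is proved in [BP], Theorem 2.30 and its corollary. Compare [KNU2], 4.1.1, and [KNU3].

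**Proposition 3.1.4.** *Assume that a family satisfies the assumptions of 2.1.1 and 2.2.1. Assume also that its boundary divisor is a union of sections, and that $\sigma^*\mathcal A_n$ has unipotent local monodromies. Fix a cell $\Omega$ and $B>0$, and trivialize the family topologically over $\Omega$.*

*Consider all variations $H$ of type $\Phi_0$ on the curves $U_z$ $(z\in\Omega)$ with $\operatorname{gr}^WH_{\mathbf Q}\in\langle\mathbb V|U_z\rangle$ and $h_+(H)\le B$. Their monodromies $\Pi\to G_{\mathbf Z}$ fall into finitely many $G_{\mathbf Z}$-conjugacy classes.*

We prove this proposition in §3.2 and §3.3. Over $\Omega$, the objects $\Pi$, $(A,W)$, $c_s$ and $\nu_{s,d}$ are constant. The word "bounded" will mean bounded independently of $z$ and $H$.

### §3.2. The height bounds the generators

**3.2.1.** For a boundary section $s$, the spaces $\mathbb V_s=\operatorname{gr}^M\mathbb V$ form a direct sum of variations of Hodge structure on $Z$. They are polarized by means of the primitive decomposition ([Sc], [CKS]). Put
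$$T_s=\operatorname{Hom}_{\mathcal E}(\mathbb V_s,\sigma^*\mathbb V),\qquad T'_s=\operatorname{Hom}_{\mathcal E}(\sigma^*\mathbb V,\mathbb V_s),\qquad\mathcal A_1'=\operatorname{Hom}_{\mathcal E}(\mathbb V,\pi^*\sigma^*\mathbb V).$$
Over $\Omega$, we have $T_s=Rc_s$ and $T_s'=c_s^{-1}R$.

Let $L=\operatorname{gr}^WH_{\mathbf Q}$. As a variation, $L=\operatorname{Hom}_\Pi(\mathbb V,L)\otimes_{\mathcal E}\mathbb V$. So an element $a$ of a fiber of $\mathcal A_1$, $\mathcal A'_1$, $T_s$ or $T'_s$ induces a map $a_L$ between the corresponding fibers of $L$. The map $a\mapsto a_L$ is $U(1)$-equivariant.

**Lemma 3.2.2.** *For the operator norms given by the Hodge metrics, $\|a_L\|\le\|a\|$.*

*Proof.* By [D], 1.13, there are irreducible polarized complex variations $S_i$ on $U_z$ and orthogonal decompositions
$$\mathbb V_{\mathbf C}=\bigoplus_iS_i\otimes M_i,\qquad L_{\mathbf C}=\bigoplus_iS_i\otimes M'_i .$$
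Here $M_i\ne0$ and $M_i'$ are constant polarized complex Hodge structures. These decompositions induce orthogonal decompositions of $\mathbb V_s$ and $L_s$. Both $a$ and $a_L$ have the form $\bigoplus_ia_i\otimes1$, with the same maps $a_i$. ∎

**3.2.3.** Put $\mathcal B=\mathcal A_1\otimes\mathcal A'_1$. Its fiber at $x$ is a free $R$-bimodule of rank one. So 2.1.4 (1) gives $H^1(U_z,\mathcal B^\vee)=(J/J^2)^\vee$, and hence
$$\operatorname{gr}^W_{-1}A=H^1(C_z,j_*\mathcal B^\vee)^\vee .$$
We polarize $\operatorname{gr}^W_{-1}A$ by this equality. Define
$$E=R\oplus\operatorname{gr}^W_{-1}A\oplus\bigoplus_{s,d}(T_s\otimes T'_s),$$
where $d\ge2$ runs over the integers with $\operatorname{gr}^W_{-d}A\ne0$. This is a direct sum of polarized variations of Hodge structure on $Z$ with integral structures. It does not depend on $H$.

Over $\Omega$, define a flat rational map $\iota:E\to\operatorname{gr}^WA$ as follows. It is the inclusion on the first two summands. On the summand with index $(s,d)$, it is
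$$\iota(a\otimes b)=(ac_s^{-1})\,\nu_{s,d}\,(c_sb).$$
By 2.2.2, the image of $\iota$ generates $\operatorname{gr}^WA$.

**Proposition 3.2.4.** *The map $\Psi=\psi\circ\iota:E_z\to\operatorname{End}(L_x)$ is $U(1)$-equivariant, and its norm for the Hodge metrics is bounded.*

*Proof.* On $R$, this is 3.2.1 and 3.2.2.

On $\operatorname{gr}^W_{-1}A$, the equivariance follows from 2.1.3. Put $P=\bigoplus_wP_{w,1}$, and consider the morphism of variations
$$\mu:P\to\mathcal B^\vee\otimes P_x,\qquad\mu(X)(a\otimes b)=b_LXa_L .$$
Its pointwise norm is bounded, by 3.2.2.

Under 2.1.4 (1), the restriction of $\psi$ to $\operatorname{gr}^W_{-1}A$ is the element $\mu_*(\sum_w\xi_w)$ of $H^1(C_z,j_*\mathcal B^\vee)\otimes P_x$. The Hodge norm of a class is the least $L^2$-norm of a closed form representing it ([Z]). So the norm of this element is at most a bounded multiple of $h_1(H)^{1/2}$.

On the summand with index $(s,d)$, 2.2.1 (1) gives
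$$\Psi(a\otimes b)=a_LN_{s,d}b_L .$$
This is equivariant, since $N_{s,d}$ has type $(-1,-1)$.

The operator norm of $N_{s,d}$ and the norm used in 1.2.1 (2) are both comparable to its Hodge norm at the point $i$ of the $\mathrm{SL}(2)$-orbit on $L_s$. The constants depend only on the $\mathfrak{sl}(2)$-modules which occur, and hence are bounded in terms of $r$. Thus $\|N_{s,d}\|$ is at most a bounded multiple of $h_d(H)^{d/2}$. We conclude by 3.2.2. ∎

### §3.3. Proofs of 3.1.4 and 3.1.2

The Hodge metrics degenerate on $\Omega$, and the Hodge structure of $L_x$ is not confined to a compact set. So 3.2.4 does not bound the matrix of $\Psi$. We pass to its invariants.

**3.3.1.** Identify $H_x$ with $H_0$. Let $p_w$ be the projectors of $L_x=\operatorname{gr}^W$. Let $X\mapsto X^\dagger$ be the adjoint for the form $\bigoplus_w\langle\ ,\ \rangle_w$. It is $U(1)$-equivariant and preserves Hodge norms. If $X$ is homogeneous for the weight, then $X^{\dagger\dagger}=\pm X$.

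Put $E^+=E\oplus E\oplus\bigoplus_w\mathbf Q$. Extend $\Psi$ to a map $\Psi^+$ on $E^+$ by using $\Psi$, $\Psi^\dagger$ and the $p_w$ on the three summands.

Let $\mathfrak B\subset\operatorname{End}(L_x)$ be the algebra generated by the image of $\Psi^+$. Then $\mathfrak B_{\mathbf R}$ is stable under $\dagger$ and under conjugation by the Weil operator. So it is stable under the adjoint for the Hodge metric. Hence $\mathfrak B$ is semisimple.

**3.3.2.** For $k\le2r^2$, consider the linear forms
$$\tau_k(e_1\otimes\dots\otimes e_k)=\operatorname{tr}\bigl(\Psi^+(e_1)\cdots\Psi^+(e_k)\bigr)$$
on $(E^+_z)^{\otimes k}$. By 3.2.4, each $\tau_k$ is a sum of Hodge classes of bounded norm.

The denominators of $\Psi^+$, and hence those of $\tau_k$, are bounded. Indeed, $\iota$ and the forms $\langle\ ,\ \rangle_w$ are fixed and rational, and $\rho(\mathbf Z[\Pi])$ preserves $H_0$.

By (F1), *there are only finitely many possibilities for $(\tau_k)_{k\le2r^2}$.*

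**3.3.3.** We show that the maps $\psi$ fall into finitely many $G_{\mathbf Z}(\operatorname{gr}^W)$-conjugacy classes.

Regard $\Psi^+$ as a semisimple representation of the tensor algebra of $E^+$. On the direct sum of two such representations, the image algebra has dimension $\le2r^2$, so it is spanned by the words of length $\le2r^2$. Therefore the $\tau_k$ determine the character, and hence the $\mathrm{GL}_r(\mathbf C)$-orbit of $\Psi^+$. This orbit is closed, by semisimplicity.

Let $O$ be the set of complex maps $\Psi'$, homogeneous of the same degrees as $\Psi$, such that $\Psi'^+$ lies in this orbit. Then $O$ is closed.

**Claim.** *$O$ is a single orbit of $G_{\mathbf C}(\operatorname{gr}^W)$.*

Let $g$ conjugate $\Psi^+$ to $\Psi'^+$. Then $g$ commutes with the $p_w$. Comparing $g\Psi^\dagger g^{-1}$ with $(g\Psi g^{-1})^\dagger$, we see that $g^\dagger g$ commutes with $\mathfrak B$. Choose a square root $u$ of $g^\dagger g$ which is a polynomial in $g^\dagger g$. Then $gu^{-1}$ preserves the forms and conjugates $\Psi$ to $\Psi'$. This proves the claim.

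For a reductive group over $\mathbf Q$, the points of a lattice which lie in a closed orbit form finitely many orbits of an arithmetic subgroup ([BH], Theorem 6.9). The maps $\Psi$ have bounded denominators and lie in finitely many sets $O$. So they fall into finitely many $G_{\mathbf Z}(\operatorname{gr}^W)$-classes. Finally, $\Psi$ determines $\psi$, by 3.2.3.

**3.3.4.** We prove Proposition 3.1.4.

The map $G_{\mathbf Z}\to G_{\mathbf Z}(\operatorname{gr}^W)$ is surjective. By 3.3.3, we can choose the identification $H_x\simeq H_0$ so that $\psi$ lies in a fixed finite set.

The quotient $G_{\mathbf Z,u}\backslash\operatorname{spl}(W)$ is compact. So we can change the identification by an element of $G_{\mathbf Z,u}$ and bring $s_H$ into a fixed compact set. This does not change $\psi$.

By (F2), $s_A(z)$ is bounded on $\Omega$. Now 2.1.5 (1) shows that $\rho(\gamma)$ is bounded for each $\gamma$ in a finite generating set of $\Pi$. These matrices are integral, so they are finite in number. ∎

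**3.3.5.** We prove Theorem 3.1.2.

By 1.2.3, each $H\in\Sigma$ has boundedly many singular points in the curve $U_z$ of 3.1.1. Replace $Z$ by a finite union of relative configuration spaces of $\mathcal U$, and remove the new points from the curves. Then each $H$ is defined on some $U_z$. We treat the components of $Z$ separately.

Replace $\mathbb V$ by the sum of those fiberwise isotypic components whose local monodromies are unipotent. This sum is cut out by a central idempotent of $\mathcal E$. Such an idempotent is fixed by $U(1)$, so the sum is a subvariation.

The base change by $\mathcal U\to Z$ provides a section. After a finite étale base change, the remaining assumptions of 3.1.4 hold. Apply 3.1.4 to finitely many cells covering $Z$, and fill in the punctures with trivial monodromy. ∎

## §4. Applications

### §4.1. Kato's finiteness over complex function fields

By a *period image* in $G_{\mathbf Z}(\operatorname{gr}^W)\backslash D(\operatorname{gr}^W)$, we mean the closure of the image of the period map of a variation on a smooth variety, not necessarily connected.

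We call $D(\operatorname{gr}^W)$ *classical* if its tautological family satisfies Griffiths transversality. In that case the whole quotient is a period image, by the theorem of Baily and Borel. This holds, for example, if every $\operatorname{gr}^W_w$ has level $\le1$ or is of K3 type.

**Theorem 4.1.1.** *Fix $g$, $B$ and a period image $Y$. Consider all variations $H$ of type $\Phi_0$, on open subsets of smooth projective curves of genus $g$, such that $h(H)\le B$ and the period map of $\operatorname{gr}^WH$ lands in $Y$. They have only finitely many topological types, and $h$ takes only finitely many values on them.*

*If $D(\operatorname{gr}^W)$ is classical, the condition concerning $Y$ can be omitted.*

*Proof.* The assertion on the values of $h$ follows from the one on topological types, since $h_0$ is an integer and $h_+$ is topological. By 3.1.2, it suffices to show that the graded local systems form a bounded set.

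Tensor each $\operatorname{gr}^W_wH$ with a fixed polarized Hodge structure of weight $-w$ and rank $\le2$, and take the sum. We get a pure variation $L$ of height $\le2B$. Its period map lands in a fixed period image $Y_1\subset\Gamma\backslash D_1$, where $\Gamma$ is arithmetic. Let $S_0\subset C$ be the set of points where $L$ has non-trivial local monodromy.

Choose a neat normal subgroup $\Gamma'$ of finite index in $\Gamma$. The inverse image of $Y_1$ in $\Gamma'\backslash D_1$ is a finite union of period images $Y'$. Each of them carries the tautological variation $L'$.

By [BBT] and [BFMT], Theorems 1.1 and 1.2, $Y'$ is quasi-projective and has a projective compactification $\overline{Y'}$ with an ample line bundle $\mathcal L$ with the following property. Every morphism from a smooth curve to $Y'$ extends to the completion of the curve, and $\mathcal L$ pulls back to a fixed power of the canonical extension of $\bigotimes_p\det F^p$.

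There is a connected covering $p:C'\to C$ of degree $\le[\Gamma:\Gamma']$, étale outside $S_0$, on which the period map of $L$ lifts to a morphism $f:C'\to\overline{Y'}$. The degree of $f^*\mathcal L$ is bounded in terms of $B$.

The local monodromies at $S_0$ are unipotent and non-trivial, so they have infinite order. Hence $p^{-1}(S_0)=f^{-1}(\overline{Y'}\smallsetminus Y')$. The boundary is the common zero set of sections of a fixed power of $\mathcal L$, and one of these sections does not vanish identically on $C'$. So the cardinality of $S_0$ is bounded, and so is the genus of $C'$.

Therefore the tuples $(C,S_0,p,f)$ are parametrized by a variety of finite type. After stratifying it, we obtain a family with $\mathbb V=p_*f^*L'$. The local system $L_{\mathbf Q}$ is a direct summand of $p_*p^*L_{\mathbf Q}$, which is the restriction of $\mathbb V$ to a fiber. ∎

**4.1.2. Remark.** For any $\Phi_0$, the hypothesis on $Y$ is unnecessary if the curve and the singular set of $\operatorname{gr}^WH$ are fixed. Indeed, the graded local systems are then finite in number by [D], and 3.1.2 applies.

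### §4.2. Non-abelian Hodge loci

**4.2.1.** Let $\pi:\mathcal X\to Z$ and $\mathbb V$ be as in 2.1.1, with $Z$ quasi-projective and with fibers of any positive dimension. We do not assume that a section is given.

Let $\Lambda$ be a local system on a fiber $X_{z_0}$, given by a homomorphism $\pi_1(X_{z_0})\to G_{\mathbf Z}$ with unipotent local monodromies. Let $\mathrm{NL}(\Lambda)$ be the set of all $z\in Z$ such that the transport of $\Lambda$ along some path from $z_0$ to $z$ underlies a variation of type $\Phi_0$ on $X_z$.

**Theorem 4.2.2.** *If $\operatorname{gr}^W\Lambda_{\mathbf Q}\in\langle\mathbb V|X_{z_0}\rangle$, then $\mathrm{NL}(\Lambda)$ is a closed algebraic subset of $Z$. In particular, this holds whenever $\operatorname{gr}^W\Lambda$ is constant.*

We prove this theorem in 4.2.4. Note that no Hodge structure on $\operatorname{gr}^W\Lambda$ is prescribed.

**Proposition 4.2.3.** *Assume that $\pi$ has a section and that $\sigma^*\mathcal A_n$ has unipotent local monodromies. Let $\Omega$ be a cell, and let $\rho:\Pi\to G_{\mathbf Z}$ be one transport of $\Lambda$ to $\Omega$. Then the set $\Omega(\rho)$ of points where $\rho$ underlies a variation of type $\Phi_0$ is closed, complex analytic, and definable in $\mathbf R_{\mathrm{an,exp}}$.*

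*Proof.* We may assume that $\Omega(\rho)$ is not empty. Then $\rho$ is compatible with $W$, and $\psi$ is defined. By 2.1.3, $z\in\Omega(\rho)$ if and only if there is $F\in D$ with
$$\rho(F^p_A(z))F^q\subset F^{p+q}\quad\text{for all }p,q.\tag1$$
The set $D$ is semi-algebraic, and $F_A$ is definable on $\Omega$ by the nilpotent orbit theorem. Hence $\Omega(\rho)$ is definable.

*The graded problem.* Let $\Omega_1$ be the set of $z$ for which $\psi$ is a morphism of Hodge structures for some $\bar F\in D(\operatorname{gr}^W)$.

Let $\mathfrak B$ be the algebra generated by the image of $\psi$, its adjoint, and the $p_w$. It is semisimple, as in 3.3.1. It is a graded quotient of the tensor algebra on
$$\operatorname{gr}^WA\ \oplus\ \bigoplus_k(\operatorname{gr}^W_{-k}A)(-k)\ \oplus\ \bigoplus_w\mathbf Q .$$
Let $\Omega_0\supset\Omega_1$ be the closed analytic set on which the kernel of this quotient map is a Hodge substructure. For $z\in\Omega_0$, we get a Hodge structure on $\mathfrak B$, and thus a homomorphism $h_z$ from $U(1)$ to the automorphism group of $(\mathfrak B_{\mathbf R},\dagger,(p_w)_w)$.

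Every derivation of this structure is $\operatorname{ad}y$ for some $y\in\mathfrak B_{\mathbf R}$ of degree $0$ such that $y+y^\dagger$ is central. We may therefore take $y^\dagger=-y$. So the identity component of the automorphism group is induced by real points of the group $\mathsf U=\mathfrak B^\times\cap G(\operatorname{gr}^W)$.

Let $z_1\in\Omega_1$, with a filtration $\bar F_1$, and let $z$ lie in the same connected component of $\Omega_0$. Homomorphisms from a compact group are rigid up to conjugation. So $h_z$ is conjugate to $h_{z_1}$ by some $u\in\mathsf U_{\mathbf R}$. Then $\bar F(z):=u\bar F_1$ makes $\psi$ a morphism at $z$. Thus $\Omega_1$ is a union of connected components of $\Omega_0$.

An element of $\mathsf U_{\mathbf C}$ which normalizes the Hodge filtration of $\mathfrak B$ at $z_1$ lies in $F^0\mathfrak B$, and so fixes $\bar F_1$. Hence $\bar F(z)$ is an algebraic function of the Hodge filtration of $\mathfrak B$. In particular, it is holomorphic on the component.

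*The lifting problem.* Let $z\in\Omega_1$, and let $\bar F$ be any filtration for which $\psi$ is a morphism. By the description of mixed Hodge structures recalled in Notation, there is $F\in D$ over $\bar F$ satisfying (1) if and only if the following two conditions hold.

(2) There is $s\in\operatorname{spl}(W)$ such that $\rho(s_A(z)a)=s\psi(a)s^{-1}$ for all $a\in\operatorname{gr}^WA$.

(3) There is $\delta\in\operatorname{End}_{\mathbf R}(\operatorname{gr}^W)$ such that $[\delta,\psi(a)]=\psi(\delta_A(z)a)$ for all $a\in\operatorname{gr}^WA$.

In (3), no condition on the Hodge type of $\delta$ is needed. Indeed, as $\psi$ is a morphism, the sum of the components of a solution of type $(p,q)$ with $p,q<0$ is again a solution.

These conditions do not involve $\bar F$. Condition (2) is closed, because the orbits of the unipotent group $G_{\mathbf R,u}$ in a linear representation are closed. Condition (3) says that $\psi\circ\delta_A(z)$ lies in a fixed linear subspace, so it is closed too. Hence $\Omega(\rho)$ is closed.

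Finally, consider the pairs $(F_A,\bar F)$ for which some $F\in\check D$ over $\bar F$ satisfies (1). By Chevalley's theorem, they form a constructible set. On each component of $\Omega_1$, the set $\Omega(\rho)$ is the inverse image of this set under the holomorphic map $z\mapsto(F_A(z),\bar F(z))$. Being closed and analytically constructible, it is analytic. ∎

**4.2.4.** We prove Theorem 4.2.2.

Embed the projective family containing $\mathcal X$ in a projective space over $Z$. Let $Z'$ be the variety of triples $(z,x,C)$, where $x\in X_z$ and $C$ is a smooth linear curve section through $x$ which is transversal to the boundary.

The map $Z'\to Z$ is smooth and surjective with connected fibers, so it is surjective on fundamental groups. Hence the locus for the pulled back family is the inverse image of $\mathrm{NL}(\Lambda)$, and we may replace $Z$ by $Z'$. We then have a section and a family of curves $U_z\subset X_z$ through it. By the Lefschetz theorem, $\pi_1(U_z)\to\pi_1(X_z)$ is surjective.

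The restrictions to the curves $U_z$ of all transports of $\Lambda$ are topologically equivalent. So those which underlie variations have one and the same height $h_+$.

As in 3.3.5, discard the components of $\mathbb V$ with non-unipotent local monodromy. Then take a finite étale covering of $Z$ on which the assumptions of 3.1.4 and 4.2.3 hold, and cover it by finitely many cells.

By 3.1.4 and the surjectivity of $\pi_1(U_z)\to\pi_1(X_z)$, only finitely many conjugacy classes of transports $\rho$ have $\Omega(\rho)\ne\emptyset$ over each cell. By 4.2.3, $\mathrm{NL}(\Lambda)$ is therefore a closed analytic subset of $Z$ which is definable in $\mathbf R_{\mathrm{an,exp}}$. Such a subset is algebraic ([PS], Corollary 4.5). ∎

### §4.3. Examples

**4.3.1. Example I.** A rational function $f\ne0$ on $C$ defines an extension of $\mathbf Z$ by $\mathbf Z(1)$, and
$$h=h_2=\sum_s|\operatorname{ord}_sf| .$$
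The topological type records only the genus and the multiplicities of the divisor of $f$. The functions $cf$ $(c\in\mathbf C^\times)$ show that the variations themselves are not finite in number.

**4.3.2. Example II.** Fix $m$ and $k$. Let $\mathsf A$ be a principally polarized semistable abelian variety of dimension $m$ over $\mathbf C(C)$. A homologically trivial cycle of codimension $k$ on $\mathsf A$ defines an extension of $\mathbf Z$ by $H^{2k-1}(\mathsf A)(k)$. Its intermediate Jacobian is in general not algebraic, but its pure period map lands in the image of the Siegel modular variety.

Theorem 4.1.1 therefore applies to all such triples (curve, abelian variety, cycle) of given genus and bounded height at once. It applies in the same way to iterated extensions of fixed tensor constructions on $H^1(\mathsf A)$.

**4.3.3. Example III.** Let $L$ be a polarized integral variation of weight $-1$ on $\mathcal X$, absolutely irreducible and with unipotent local monodromies on the fibers. Let $\Lambda$ be an extension of $\mathbf Z$ by $L|X_{z_0}$, with class $\xi$. Then $\mathrm{NL}(\Lambda)$ is the locus where some transport of $\xi$ in $R^1\pi_*L$ is a Hodge class. In this case, Theorem 4.2.2 reduces to [CDK].
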